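\documentclass[rmp,aps,amsmath,amssymb,floatfix]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Limits of quantum key distribution with coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Practical quantum key distribution relies mostly on coherent states. Over a channel of small transmittance $T$, the best known protocols of this kind deliver one half of the secret-key capacity given by the Pirandola-Laurenza-Ottaviani-Banchi bound. We prove that the other half is out of reach for broad families of protocols. The key rate is at most $T/[2(1-T)]$ nats per mode for any modulation and any two-way public discussion, if the receiver consists of linear optics, photon counters and homodyne detectors. The same bound, and a sharper one at finite modulation variance, holds for Gaussian modulation followed by an arbitrary collective measurement. The factor of one half also holds in the limit of high loss for arbitrary detectors acting on $o(1/T)$ pulses, and for arbitrary collective measurements on independently modulated pulses. Heterodyne detection attains all these bounds to first order in $T$, and any amount of squeezing exceeds them at sufficiently high loss.
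\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) allows two trusted parties to establish a secret key over an optical channel controlled by an eavesdropper. Its most accessible implementations use modulated laser light, that is, coherent states. In continuous-variable (CV) QKD these are typically Gaussian modulated and measured by homodyne \citep{GG02} or heterodyne \citep{Weedbrook2004} detection, which gives the GG02 and the no-switching protocols, respectively.

The rate of any point-to-point protocol over a lossy channel of transmittance $T$ is limited by the Pirandola-Laurenza-Ottaviani-Banchi (PLOB) bound of $-\ln(1-T)\simeq T$ nats per mode \citep{PLOB}, which is attained with nonclassical light. As discussed in the review by \citet{Usenko2025}, coherent-state protocols reach half of this value at high loss, and the best practical protocol is not known. This leaves open whether a better constellation, a non-Gaussian receiver, or interactive postprocessing could double the rate.

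In this work we prove upper bounds that remove the factor of 2 and thereby determine the optimal high-loss rate of four families of coherent-state protocols. Two families leave the modulation and the public discussion completely free and restrict the receiver. The other two leave the measurement completely free and require independently modulated pulses. We do not settle the case in which both restrictions are lifted at once.

Section~\ref{sec:prelim} fixes the notation and defines the protocols. Section~\ref{sec:limits} states the bounds and compares them with known rates. Section~\ref{sec:eve} estimates the secrecy produced by a single measurement, which is the core of the proof, and Sec.~\ref{sec:proof} extends the estimates to complete protocols and to noisy channels. We close with a summary and outlook.

Earlier converse bounds apply to arbitrary sources. They include the squashed-entanglement bound of \citet{TGW}, the PLOB bound, the recently established capacity at finite energy \citep{Pirandola2026a,Falco2026}, and the finite-energy bounds for noisy channels \citep{Pirandola2026b}. The pure-loss capacities are achievable, so no bound of this generality can explain the factor of 2. Progress on achievable rates for noisy channels \citep{Mele2025,Barber2026} uses nonclassical inputs. The closest earlier work is that of \citet{Grosshans2005}, who derived the coherent-state rates quoted below and assigned the full value $-\ln(1-T)$ to an ideal collective receiver, a point to which we return in Sec.~\ref{sec:compare}. \citet{Kochman2014} bounded the photon efficiency of coherent states with direct detection. Gains from photon-number-resolving and state-discrimination receivers were reported for particular attacks or constellations by \citet{Cattaneo2018} and \citet{Notarnicola2023}. We are not aware of a previous proof that the high-loss rate $T/2$ is optimal within any of the four families. The tools that we borrow are credited where they are used.

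\section{Preliminaries}
\label{sec:prelim}

\subsection{Coherent states and information quantities}

We write $|\alpha\rangle$, $\alpha\in\mathbb{C}^n$, for an $n$-mode coherent state. Its heterodyne detection returns $\alpha+\xi$, where $\xi$ is a circular complex Gaussian vector with $\E\,\xi\xi^\dagger=\mathbb{I}$. The \textit{pure-loss channel} of transmittance $0<T<1$ maps Alice's state $|\alpha\rangle$ to the product of Bob's state $|\sqrt{T}\alpha\rangle$ and Eve's state $|\sqrt{1-T}\alpha\rangle$. We set
\begin{equation}
\tau=\frac{T}{1-T}.
\end{equation}

Information is measured in nats, and multiplication by $\log_2e$ gives bits. We denote the von Neumann entropy by $S$, the relative entropy by $D(\hat\rho\|\hat\sigma)=\Tr\hat\rho(\ln\hat\rho-\ln\hat\sigma)$, and the entropy of a thermal mode by $G(x)=(x+1)\ln(x+1)-x\ln x$. For classical $X$, classical finite-valued $Y$, and quantum $E$, the conditional mutual information is $I(X:Y|E)=H(Y|E)-H(Y|XE)$. We use the \textit{continuity bound} of \citet{Winter2016}: if two states are within trace distance $\epsilon$, the conditional entropies of a $d$-dimensional subsystem differ by at most $2\epsilon\ln d+G(\epsilon)$, whatever the dimension of the conditioning system.

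Our estimates are expressed through the \textit{loss function}
\begin{equation}
\ell(a,b)=a\ln\frac{a}{b}-a+b=(a-b)^2\int_0^1\frac{t\,dt}{(1-t)a+tb},
\label{eq:loss}
\end{equation}
with $\ell(0,b)=b$, and $\ell(a,0)=\infty$ for $a>0$. It is non-negative and homogeneous of degree 1, and $\ln x\le x-1$ gives $\ell(a,b)\le(a-b)^2/b$. By the log-sum inequality it is subadditive,
\begin{equation}
\ell(a+a',b+b')\le\ell(a,b)+\ell(a',b').
\label{eq:subadd}
\end{equation}

\subsection{Coherent-state protocols}
\label{sec:protocols}

Let $X$ be Alice's private randomness, $Y$ Bob's private randomness together with his outcomes so far, and $C$ the public transcript. Initially $X$ and $Y$ are independent. A protocol is a finite sequence of the following steps, taken in any order, with $n$ transmissions in total.
\begin{enumerate}
\item \textbf{Transmission.} Alice sends a single-mode coherent state whose amplitude is any function of $X$ and $C$.
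\item \textbf{Storage and interference.} Bob keeps the received modes for as long as he wishes. He may add vacuum modes and apply passive linear optics and displacements, chosen according to $Y$ and $C$.
\item \textbf{Detection.} Bob measures some of his modes, discards them, and appends the outcome to $Y$. The modes and the measurement are chosen according to $Y$ and $C$.
\item \textbf{Public discussion.} Alice announces a function of $X$ and $C$, or Bob announces a function of $Y$ and $C$.
\end{enumerate}
Finally, each party computes a key from its data and $C$. All classical registers take finitely many values, apart from the Gaussian amplitudes introduced below. None of our bounds depends on the alphabet sizes. We distinguish four families.

\textit{Linear-optical receivers.} Every detection is photon counting or homodyne detection of one mode, with an arbitrarily binned outcome. This includes heterodyne detection, delay interferometers, displacement receivers with feedback, and trusted detector loss and noise. The modulation may be correlated and adaptive, and its energy is unlimited. Discretely modulated CV QKD, postselection, advantage distillation, and the decoy-state and distributed-phase-reference protocols are all of this type.

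\textit{Block receivers.} The modulation and discussion are again free, and every detection is an arbitrary measurement on at most $m$ modes.

\textit{Gaussian modulation.} The amplitudes are independent, zero-mean circular Gaussian variables with $\E|\alpha_i|^2=N$, so that the modulation variance is $V_M=2N$ shot-noise units (SNUs). Bob performs an arbitrary collective measurement on all $n$ pulses, and unlimited two-way discussion follows.

\textit{Independent modulation.} The measurement and discussion are as in the previous family. The amplitudes form mutually independent blocks of at most $m$ pulses, with arbitrary distributions.

The \textit{error} $\epsilon$ of a protocol is the trace distance between its output and a pair of identical uniform keys independent of Eve, who holds $C$ and the environment of the channel. An abort counts as an error. The suprema of the rates per transmitted mode achievable with vanishing error are denoted by $K_{\rm lin}$, $K_{\rm blk}$, $K_{\rm Gau}$, and $K_{\rm ind}$, respectively. Upper bounds on them also limit any key that is secure against general attacks.

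\section{Limits of coherent-state QKD}
\label{sec:limits}

\subsection{Upper bounds}

\begin{theorem}
\label{thm:main}
For the pure-loss channel, with $N_E=(1-T)N$,
\begin{align}
K_{\rm lin}&\le\frac{T}{2(1-T)},\label{eq:lin}\\
K_{\rm Gau}&\le TN\Big[1-N_E\ln\Big(1+\frac1{N_E}\Big)\Big]<\frac{T}{2(1-T)},\label{eq:gau}\\
K_{\rm blk},\,K_{\rm ind}&\le\frac{T}{2(1-T)}\Big[1+12\,(m\tau)^{1/5}\Big].\label{eq:blk}
\end{align}
For the thermal-loss channel with input-referred excess noise $\nu<2$ SNUs, the same bounds hold after the replacements $T\to T(1-\nu/2)$ and $N\to N(2-\nu)/(2+\nu N)$.
\end{theorem}

\subsection{Tightness}

On the pure-loss channel, the no-switching protocol with reverse reconciliation achieves the Devetak-Winter rate \citep{DW2005,Grosshans2005}
\begin{equation}
R_{\rm het}(T,N)=\ln(1+TN)-G(N_E)+G\Big(\frac{N_E}{1+TN}\Big),
\label{eq:hetN}
\end{equation}
which for strong modulation tends to
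\begin{equation}
R_{\rm het}(T,\infty)=\frac1T\ln\frac1{1-T}-1=\frac T2+\frac{T^2}{3}+\cdots.
\label{eq:het}
\end{equation}
These rates are approached with finite constellations and finely binned outcomes \citep{Kaur2021,Denys2021}. Hence Eq.~(\ref{eq:hetN}) is a lower bound on $K_{\rm Gau}$, and Eq.~(\ref{eq:het}) is a lower bound for the other three families. Expanding in $T$ and using Theorem~\ref{thm:main}, we obtain
\begin{equation}
K_{\rm lin}=\frac T2+O(T^2),\qquad
K_{\rm Gau}=TN\Big[1-N\ln\Big(1+\frac1N\Big)\Big]+O(T^2),
\end{equation}
the latter at fixed $N$. Moreover, $K_{\rm blk}/T$ and $K_{\rm ind}/T$ tend to $1/2$ whenever $mT\to0$. The ratio of Eq.~(\ref{eq:het}) to the bound (\ref{eq:lin}) is $1-T/3+O(T^2)$.

\subsection{Comparison with previous bounds}
\label{sec:compare}

The bounds (\ref{eq:lin}) and (\ref{eq:gau}) lie strictly below the PLOB bound for all $T\le0.71$. The correction term in Eq.~(\ref{eq:blk}) is not optimized, and that bound improves on PLOB only for $m\tau\lesssim4\times10^{-6}$. Its role is to fix the high-loss limit.

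Under a mean photon number constraint $N$, the capacity for arbitrary sources is $G(N)-G(N_E)\simeq TN\ln(1+1/N)$ \citep{Pirandola2026a}. At high loss, Eq.~(\ref{eq:lin}) is smaller for every $N\ge0.4$. Equation~(\ref{eq:gau}) is smaller for every $N>0$, because $(N+1)\ln(1+1/N)>1$. With excess noise, the thermal PLOB bound behaves as $T[1-\nu/2+(\nu/2)\ln(\nu/2)]$, and our value $T(1-\nu/2)/2$ is smaller for $\nu\le0.56$ SNU. We do not claim tightness for $\nu>0$.

\citet{Grosshans2005} obtained the rate $-\ln(1-T)$ for Gaussian modulation, reverse reconciliation, and an optimal collective measurement by inserting the quantum mutual informations $I(X:B)-I(B:E)$ into the Devetak-Winter formula. Equation~(\ref{eq:gau}) shows that, for independently modulated pulses and $T\le0.71$, no measurement attains this value.

\subsection{Advantage of squeezing}

Squeezed signals are known to outperform specific coherent-state protocols \citep{Usenko2011}. Theorem~\ref{thm:main} extends this advantage to entire families. Let Alice use states with $\hat x$ variance $V_S<1$ SNU, modulated up to a bright thermal state, and let Bob measure $\hat x$. The joint state of Bob and Eve is the same as in GG02, whose rate is $-\frac12\ln(1-T)$ \citep{Grosshans2005}. Bob's variance conditioned on Alice's data drops from $1$ to $1-T+TV_S$. The rate is therefore
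\begin{equation}
R_{\rm sq}=\frac12\ln\frac{1}{(1-T)(1-T+TV_S)}\ge\frac T2(2-V_S).
\end{equation}
This exceeds the bounds (\ref{eq:lin}) and (\ref{eq:gau}) as soon as $1-V_S>\tau$. For fixed $V_S$ and $m$, it also exceeds the bound (\ref{eq:blk}) at sufficiently high loss.

\section{Secrecy of a single measurement}
\label{sec:eve}

\subsection{Estimation of outcome probabilities}

Suppose that, given $X$, Eve holds a state $\hat\rho^X$ and Bob independently obtains the outcome $y$ with probability $w_y=w_y(X)$. The outcome carries little secrecy if Eve can estimate each $w_y$ well. Since her memory is quantum, we may use a different measurement for every $y$, even when these measurements are incompatible.

\begin{lemma}
\label{lem:pred}
For each $y$, let $\tilde w_y\ge0$ be the result of some measurement on $E$, which may depend on $y$. Then
\begin{equation}
I(X:Y|E)\le\sum_y\E\,\ell(w_y,\tilde w_y).
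\label{eq:pred}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Put $\hat\rho_y=\E[w_y\hat\rho^X]$ and $\hat\rho=\sum_y\hat\rho_y$. Then $H(Y|E)=-\sum_yD(\hat\rho_y\|\hat\rho)$ and $H(Y|XE)=-\sum_y\E[w_y\ln w_y]$. Under the $y$th measurement, the outcome measure of $\hat\rho_y$ has density $t_y=\E[w_y|\tilde w_y]$ with respect to that of $\hat\rho$. Data processing and $\ell(t_y,\tilde w_y)\ge0$ give
\begin{equation*}
D(\hat\rho_y\|\hat\rho)\ge\E[t_y\ln t_y]\ge\E[t_y\ln\tilde w_y+t_y-\tilde w_y]=\E[w_y\ln\tilde w_y+w_y-\tilde w_y].
\end{equation*}
Summing over $y$ yields Eq.~(\ref{eq:pred}).
\end{proof}

\subsection{Gaussian modulation}

For Gaussian modulation we follow the entropy while Eve's share of the light is varied continuously. Entropy production of this kind is the usual tool for bosonic logarithmic Sobolev inequalities \citep{Huber2017,CarlenMaas2017}.

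\begin{proposition}
\label{prop:gauss}
Let $X=\alpha$ consist of $n$ independent, zero-mean circular Gaussian amplitudes with $\E|\alpha_k|^2=N$. Let $Y$ be the outcome of any finite-valued measurement on $|\sqrt T\alpha\rangle$, and let $E_s$ be in the state $|\sqrt s\alpha\rangle$. Then, for every $s>0$,
\begin{equation}
F(s):=I(X:Y|E_s)\le nTN\Big[1-sN\ln\Big(1+\frac1{sN}\Big)\Big].
\label{eq:propG}
\end{equation}
\end{proposition}

\begin{proof}
Let $\{\hat M_y\}$ be the measurement and $w_y(\alpha)=\langle\beta|\hat M_y|\beta\rangle$, with $\beta=\sqrt T\alpha$. We may assume that $w_y\ge c>0$. Otherwise we replace the outcome by a uniformly random one with a small probability, which is sent to zero at the end using the continuity bound. The same bound shows that $F$ is continuous. Furthermore, $F(s)\to0$ as $s\to\infty$. This follows from Lemma~\ref{lem:pred} with the heterodyne estimate $\tilde w_y=w_y(\alpha+\xi/\sqrt s)$ and dominated convergence.

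\textit{Fisher information of the measurement.} We have $\partial w_y/\partial\bar\alpha_k=\sqrt T\langle\beta,k|\hat M_y|\beta\rangle$, where $|\beta,k\rangle=(\hat a_k-\beta_k)^\dagger|\beta\rangle$ is a unit vector. The Cauchy-Schwarz inequality gives, for each mode $k$,
\begin{equation}
\sum_y\frac1{w_y}\Big|\frac{\partial w_y}{\partial\bar\alpha_k}\Big|^2\le T\sum_y\langle\beta,k|\hat M_y|\beta,k\rangle=T.
\label{eq:fisher}
\end{equation}
A related identity for Husimi functions is due to \citet{Carlen1991}.

\textit{Entropy production.} Put $\gamma=\sqrt s\alpha$, $\bar n=sN$, $q=\bar n/(\bar n+1)$, and $\hat\rho_y(s)=\E[w_y|\gamma\rangle\langle\gamma|]$. The sum $\hat\sigma=\sum_y\hat\rho_y$ is thermal with $\bar n$ photons per mode, and $c\hat\sigma\le\hat\rho_y\le\hat\sigma$. We have
\begin{equation*}
F(s)=\sum_yS(\hat\rho_y)-nG(\bar n)-H(Y|X),\qquad
s\frac{d\hat\rho_y}{ds}=\sum_k\Big(\tfrac12\{\hat a_k^\dagger\hat a_k,\hat\rho_y\}-\hat a_k\hat\rho_y\hat a_k^\dagger\Big).
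\end{equation*}
Positivity of the relative entropy gives $S(\hat\rho_y(s'))\le-\Tr\hat\rho_y(s')\ln\hat\rho_y(s)$, with equality at $s'=s$. The right-hand side is differentiable in $s'$. Indeed, by operator monotonicity $-\ln\hat\rho_y(s)$ differs from a multiple of the total photon number by a bounded operator, the mean photon number is linear in $s'$, and $\hat\rho_y(s')$ is differentiable in trace norm.

Let $p_i$ be the eigenvalues of $\hat\rho_y(s)$ and $a_{ij}$ the matrix elements of $\hat a_k$ in its eigenbasis, with the labels $y$ and $k$ suppressed. The sums below converge absolutely because of the thermal bounds on $\hat\rho_y$. The one-sided rate of decrease $\dot F=\limsup_{s'\uparrow s}[F(s')-F(s)]/(s-s')$ then obeys
\begin{equation}
s\dot F\le\sum_{y,k}\sum_{i,j}|a_{ij}|^2p_j\ln\frac{p_j}{p_i}-n\bar n\ln q
=\sum_{y,k}\sum_{i,j}|a_{ij}|^2\,\ell(p_j,qp_i).
\label{eq:production}
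\end{equation}
The equality uses $\sum_{y,i,j}|a_{ij}|^2p_j=\Tr\hat\sigma\hat a_k^\dagger\hat a_k=\bar n$ and $q\sum_{y,i,j}|a_{ij}|^2p_i=q\Tr\hat\sigma\hat a_k\hat a_k^\dagger=\bar n$.

\textit{Reduction to the Fisher information.} Fix $y$ and $k$. The operator $\hat\Delta=\hat a_k\hat\rho_y-q\hat\rho_y\hat a_k$ has matrix elements $\Delta_{ij}=a_{ij}(p_j-qp_i)$. By Eq.~(\ref{eq:loss}),
\begin{equation}
\sum_{i,j}|a_{ij}|^2\ell(p_j,qp_i)=\int_0^1t\,\Sigma_t\,dt,\qquad
\Sigma_t=\sum_{i,j}\frac{|\Delta_{ij}|^2}{(1-t)p_j+tqp_i}.
\label{eq:sigmat}
\end{equation}
We use $|\gamma\rangle\langle\gamma|\hat a_k=(\gamma_k+\partial/\partial\bar\gamma_k)|\gamma\rangle\langle\gamma|$ and integrate by parts against the density of $\gamma$, which is proportional to $e^{-\|\gamma\|^2/\bar n}$. The terms containing $\gamma_kw_y$ cancel because $q(1+1/\bar n)=1$, and we are left with
\begin{equation*}
\hat\Delta=\E[f\,|\gamma\rangle\langle\gamma|],\qquad f=\frac{q}{\sqrt s}\frac{\partial w_y}{\partial\bar\alpha_k}.
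\end{equation*}
The next step is the standard argument for the monotonicity of quantum Fisher metrics \citep{Lesniewski1999}. For any bounded $\hat O$, the number $|\langle\gamma|\hat O|\gamma\rangle|^2$ is at most $\langle\gamma|\hat O^\dagger\hat O|\gamma\rangle$ and at most $\langle\gamma|\hat O\hat O^\dagger|\gamma\rangle$. We average these two bounds with weights proportional to $1-t$ and $tq$ and apply the Cauchy-Schwarz inequality:
\begin{equation*}
|\Tr\hat O^\dagger\hat\Delta|^2\le\E\Big[\frac{|f|^2}{w_y}\Big]\,\E\big[w_y|\langle\gamma|\hat O|\gamma\rangle|^2\big]
\le\E\Big[\frac{|f|^2}{w_y}\Big]\sum_{i,j}|O_{ij}|^2\,\frac{(1-t)p_j+tqp_i}{1-t+tq}.
\end{equation*}
Take $O_{ij}=\Delta_{ij}/[(1-t)p_j+tqp_i]$ on increasing finite sets of indices, and zero elsewhere. This gives $\Sigma_t\le\E[|f|^2/w_y]/(1-t+tq)$.

\textit{Integration.} Combining the last bound with Eqs.~(\ref{eq:fisher})--(\ref{eq:sigmat}), and using Eq.~(\ref{eq:loss}) once more, we find
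\begin{equation*}
\dot F\le\frac{nT}{s^2}\,\frac{q^2\ell(1,q)}{(1-q)^2}
=nTN^2\Big[\ln\Big(1+\frac1{\bar n}\Big)-\frac1{1+\bar n}\Big]
=nTN\frac{d}{ds}\Big[\bar n\ln\Big(1+\frac1{\bar n}\Big)\Big].
\end{equation*}
The continuous function $F(s)+nTN\bar n\ln(1+1/\bar n)$ is therefore nondecreasing in $s$. Its limit at infinity is $nTN$, which proves Eq.~(\ref{eq:propG}).
\end{proof}

\subsection{Estimation of a mean photon number}

For arbitrary modulation we need estimates that are good at every amplitude. The constant $1/2$ then comes from photon counting. The following lemma is a Poisson counterpart of the asymptotic minimax theorem of \citet{Braess2004} for binomial sampling, and we borrow their idea of treating the counts $0$ and $1$ separately. We give a direct proof.

\begin{lemma}
\label{lem:poisson}
Let $b_0=1/2$, $b_1=32/15$, and $b_k=k+2/3$ for $k\ge2$. If $k$ is Poisson distributed with any mean $\lambda\ge0$, then $\E\,\ell(\lambda,b_k)\le1/2$.
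\end{lemma}

\begin{proof}
The case $\lambda=0$ is immediate. For $\lambda>0$ the digamma function $\psi$ satisfies
\begin{equation*}
\E\,\psi(k+1)=\ln\lambda+\int_\lambda^\infty\frac{e^{-t}}{t}\,dt,
\end{equation*}
since both sides have the derivative $(1-e^{-\lambda})/\lambda$ and tend to $\psi(1)=-0.577215\ldots$ as $\lambda\to0$. By Jensen's inequality, the integral is at least $e^{-\lambda}/(1+\lambda)\ge e^{-\lambda}(3-\lambda)/4$. Hence $\ln\lambda\le\E\,h_k$, where $h_0=\psi(1)-3/4$, $h_1=\psi(2)+1/4$, and $h_k=\psi(k+1)$ for $k\ge2$. The Poisson identity $\lambda\,\E\,g_k=\E[k\,g_{k-1}]$ now gives
\begin{equation*}
\E\,\ell(\lambda,b_k)\le\E\,c_k,\qquad c_k=b_k-k-k(\ln b_{k-1}-h_{k-1}),
\end{equation*}
where $c_0=b_0=1/2$. The next two terms are
\begin{equation*}
c_1=\tfrac{17}{15}+\ln2+\psi(1)-\tfrac34=0.4992\ldots,\qquad
c_2=\tfrac23-2\big[\ln\tfrac{32}{15}-\psi(2)-\tfrac14\big]=0.4968\ldots.
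\end{equation*}
For $k\ge3$ we have $c_k=2/3-k[\ln(k-1/3)-\psi(k)]$. The standard expansions give
\begin{equation*}
\psi(k)\le\ln k-\frac1{2k}-\frac1{12k^2}+\frac1{120k^4},\qquad
\ln\Big(k-\frac13\Big)\ge\ln k-\frac1{3k}-\frac1{18k^2}-\frac1{72k^3}.
\end{equation*}
Thus $\ln(k-1/3)-\psi(k)\ge1/(6k)$, and $c_k\le1/2$ for all $k$.
\end{proof}

Suppose that Eve holds $|\sqrt\eta\gamma\rangle$ and that $u(\gamma)=u_0+\sum_iv_i\gamma_i$ is a known affine function. With passive optics and a displacement she prepares a mode of amplitude $\sqrt\eta\,u(\gamma)/\|v\|$, counts $k$ photons in it, and outputs $\tilde u=\|v\|^2b_k/\eta$. Lemma~\ref{lem:poisson} and the homogeneity of $\ell$ give, for every $\gamma$,
\begin{equation}
\E\,\ell\big(|u(\gamma)|^2,\tilde u\big)\le\frac{\|v\|^2}{2\eta}.
\label{eq:affine}
\end{equation}
For $v=0$ she simply outputs $|u_0|^2$.

\subsection{Arbitrary modulation}

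\begin{proposition}
\label{prop:general}
Let $X$ take finitely many values, and let $E$ be in the multimode coherent state $|\gamma_X\rangle$. Let $Y$ be the outcome of any finite-valued measurement on $|\mathbf{A}\gamma_X+\mathbf{d}\rangle$, where the matrix $\mathbf A$ and the vector $\mathbf d$ are fixed. With $\mu=\Tr\mathbf{A}^\dagger\mathbf{A}$,
\begin{equation}
I(X:Y|E)\le\frac\mu2\big(1+12\mu^{1/5}\big).
\label{eq:general}
\end{equation}
If the measurement is binned photon counting or homodyne detection of one mode, then $I(X:Y|E)\le\mu/2$.
\end{proposition}

\begin{proof}
We absorb $\mathbf d$ into the measurement. Bob's states span a finite-dimensional space. We restrict the measurement to this space and split its elements into rank-one terms, which cannot decrease $I(X:Y|E)$. Thus $w_y(\gamma)=|\langle\phi_y|\mathbf A\gamma\rangle|^2$, where $\sum_y|\phi_y\rangle\langle\phi_y|\le\mathbb I$ and $\sum_yw_y(\gamma_X)=1$. We fix a value $\gamma$ of $\gamma_X$ and bound the right-hand side of Eq.~(\ref{eq:pred}) uniformly in $\gamma$.

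\textit{Heterodyne estimate.} Let $f$ be an entire function with $\ln|f(z)|\le{\rm const}\times(1+\|z\|^2)$, and let $\xi$ be a circular Gaussian vector. Jensen's formula for the function $\zeta\mapsto f(\gamma+\zeta\xi)$ on the unit disk, averaged over $\xi$, gives
\begin{equation}
\E\ln|f(\gamma+\xi)|^2\ge\ln|f(\gamma)|^2.
\label{eq:jensen}
\end{equation}
Now $w_y(z)=e^{-\|\mathbf Az\|^2}|f_y(z)|^2$ with $f_y$ of this kind. Let Eve heterodyne all her light and output $\tilde w_y=w_y(\gamma+\xi)$. Then $\E\ln\tilde w_y\ge\ln w_y-\mu$ and $\sum_y\tilde w_y\le1$, so Lemma~\ref{lem:pred} gives $I(X:Y|E)\le\mu$. This proves Eq.~(\ref{eq:general}) unless $0<\delta\le1/10$, where $\delta:=\mu^{1/5}$. We assume this range from now on.

\textit{Expansion around a coarse estimate.} Eve splits her light into three parts with intensity fractions $\delta$, $\delta$, and $1-2\delta$. She heterodynes the first two and obtains $Z=\gamma+\xi$ and $Z'=\gamma+\xi'$, where $\xi$ and $\xi'$ are independent with covariance $\mathbb I/\delta$. For fixed $Z$, let $|\chi_y\rangle$ be the vector $|\phi_y\rangle$ displaced by $-\mathbf AZ$. Put $\beta(z)=\mathbf A(z-Z)$ and $\hat B(z)=\sum_j\beta_j(z)\hat a_j^\dagger$, and define the entire functions
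\begin{equation*}
u_y(z)=\langle\chi_y|(1+\hat B)|0\rangle,\qquad r_y(z)=\langle\chi_y|(e^{\hat B}-1-\hat B)|0\rangle.
\end{equation*}
Then $w_y(z)=e^{-\|\beta(z)\|^2}|u_y(z)+r_y(z)|^2$. The function $u_y$ is affine, with coefficients $v_{y,i}=\langle\chi_y|\sum_jA_{ji}\hat a_j^\dagger|0\rangle$. Since $\sum_y|\chi_y\rangle\langle\chi_y|\le\mathbb I$,
\begin{equation}
\sum_y\|v_y\|^2\le\mu,\qquad\sum_y|r_y(z)|^2\le\Lambda\big(\|\beta(z)\|^2\big),\qquad\Lambda(\theta):=e^\theta-1-\theta.
\label{eq:bessel}
\end{equation}

Let $\theta=\|\beta(\gamma)\|^2=\|\mathbf A\xi\|^2$. It is a weighted sum of exponential variables with total mean $\mu/\delta=\delta^4$, so Minkowski's inequality gives $\E\,\theta^j\le j!\,\delta^{4j}$. The variable $\theta'=\|\beta(Z')\|^2$ is distributed as $2\theta$. Summing the series of $\Lambda$, we obtain
\begin{equation}
\E\,\Lambda(\theta)\le\frac{\delta^8}{1-\delta^4},\qquad\E\,\Lambda(\theta')\le\frac{4\delta^8}{1-2\delta^4}.
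\label{eq:moments}
\end{equation}

\textit{Eve's estimate.} For a given $y$, Eve uses the third part of her light to obtain the estimate $\tilde u_y$ of $|u_y(\gamma)|^2$ described in Eq.~(\ref{eq:affine}), and outputs
\begin{equation*}
\tilde w_y=\tilde u_y+|r_y(Z')|^2/\delta.
\end{equation*}
We first compare it with $a_y=|u_y(\gamma)|^2+|r_y(\gamma)|^2/\delta$. At fixed $Z$, Eq.~(\ref{eq:jensen}) implies $\E\,\ell(|r_y(\gamma)|^2,|r_y(Z')|^2)\le\E|r_y(Z')|^2$. Equations~(\ref{eq:subadd}), (\ref{eq:affine}), and (\ref{eq:bessel}) therefore give
\begin{equation}
\sum_y\E\,\ell(a_y,\tilde w_y)\le\frac{\mu}{2(1-2\delta)}+\frac{\E\,\Lambda(\theta')}{\delta}.
\label{eq:surrogate}
\end{equation}

\textit{Return to the true probabilities.} Let $0\le w\le(1+\delta)a$ and $w'=a+(a-w)/\delta\ge0$. Since $w+\delta w'=(1+\delta)a$, direct substitution shows that
\begin{equation*}
\ell(w,b)+\delta\,\ell(w',b)=(1+\delta)\,\ell(a,b)+\ell(w,a)+\delta\,\ell(w',a).
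\end{equation*}
Dropping $\ell(w',b)\ge0$ and using $\ell(x,a)\le(x-a)^2/a$, we get
\begin{equation}
\ell(w,b)\le(1+\delta)\Big[\ell(a,b)+\frac{(w-a)^2}{\delta\,a}\Big],
\label{eq:compare}
\end{equation}
where the last term is absent if $a=0$.

We now omit the argument $\gamma$. The Cauchy-Schwarz inequality gives $w_y\le e^\theta w_y=|u_y+r_y|^2\le(1+\delta)a_y$, so Eq.~(\ref{eq:compare}) applies. It also gives
\begin{equation*}
|e^\theta w_y-a_y|\le|r_y|\big(2|u_y|+|r_y|/\delta\big)\le|r_y|\sqrt{(4+1/\delta)\,a_y}.
\end{equation*}
In addition, since $e^\theta(1-e^{-\theta})^2=\Lambda(\theta)+\Lambda(-\theta)\le2\Lambda(\theta)$,
\begin{equation*}
\frac{(e^\theta w_y-w_y)^2}{a_y}\le(1+\delta)\,e^\theta(1-e^{-\theta})^2w_y\le2(1+\delta)\Lambda(\theta)\,w_y.
\end{equation*}
Using $(x+x')^2\le2x^2+2x'^2$ and Eq.~(\ref{eq:bessel}), we conclude that
\begin{equation}
\sum_y\frac{(w_y-a_y)^2}{a_y}\le\Big(\frac2\delta+12+4\delta\Big)\Lambda(\theta).
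\label{eq:chi}
\end{equation}

Lemma~\ref{lem:pred} and Eqs.~(\ref{eq:moments})--(\ref{eq:chi}), together with $\delta^6=\mu\delta$, yield
\begin{equation*}
I(X:Y|E)\le\frac\mu2+\mu\delta\Big[\frac{3}{2(1-2\delta)}+\frac{4\delta(1+\delta)}{1-2\delta^4}+\frac{(1+\delta)(2+12\delta+4\delta^2)}{1-\delta^4}\Big].
\end{equation*}
For $\delta\le1/10$ the bracket is at most $1.88+0.45+3.57<6$, which proves Eq.~(\ref{eq:general}).

\textit{Photon counting and homodyne detection.} These two measurements can be subdivided. Split the measured mode into $k$ equal parts and measure each in the same way, obtaining $Y_1,\ldots,Y_k$. The sum of the counts, or the sum of the quadratures divided by $\sqrt k$, has the distribution of the original unbinned outcome.

Bin each $Y_i$ into finitely many values. Conditioning on $Y_1,\ldots,Y_{i-1}$ changes only the distribution of $X$, and each part has the parameter $\mu/k$. The chain rule and Eq.~(\ref{eq:general}) give
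\begin{equation*}
I(X:Y_1\cdots Y_k|E)\le\frac\mu2\big[1+12(\mu/k)^{1/5}\big].
\end{equation*}
With sufficiently fine bins, a function of $Y_1,\ldots,Y_k$ reproduces the distribution of $Y$ to any accuracy for each of the finitely many values of $X$. By data processing and the continuity bound, $I(X:Y|E)$ obeys the same inequality. Letting $k\to\infty$ completes the proof.
\end{proof}

\section{Bounds on complete protocols}
\label{sec:proof}

We now prove Theorem~\ref{thm:main}. We track a conditional mutual information through the protocol, as in the classical converses of \citet{Maurer1993} and \citet{Ahlswede1993} and their extension to a quantum eavesdropper \citep{Christandl2007}.

\subsection{Key length and public discussion}

Let Eve store all the light $E$ lost in the channel, and let
\begin{equation}
J=I(X:Y|EC)=H(Y|EC)-H(Y|XEC)
\end{equation}
be evaluated at the current stage of the protocol. Initially $J=0$. A message from Alice, or a new mode added to $E$, is produced from $X$ and $C$. It leaves $H(Y|XEC)$ unchanged and cannot increase $H(Y|EC)$. A message $C'$ from Bob changes $J$ by $-I(X:C'|EC)\le0$. Storage and interference do not affect $X$, $Y$, $E$, or $C$. Hence only a detection can increase $J$, and an outcome $Y'$ increases it by $I(X:Y'|ECY)$.

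The final keys $\kappa_A$ and $\kappa_B$ satisfy $H(\kappa_A|EC)-H(\kappa_A|\kappa_BEC)\le J$ by data processing. For ideal keys of $L$ nats, the two entropies equal $L$ and $0$. The continuity bound therefore gives
\begin{equation}
(1-4\epsilon)L\le J+2G(\epsilon).
\end{equation}
It remains to bound the final value of $J/n$ in each family.

\subsection{Linear-optical and block receivers}

Given $X$, $Y$, and $C$, Eve holds $|\gamma\rangle$ with $\gamma=\sqrt{1-T}\alpha$, where $\alpha$ lists the amplitudes sent so far. Bob's stored modes are in a coherent state $|\sqrt\tau\,\mathbf U\gamma+\mathbf d\rangle$, where $\mathbf U$ and $\mathbf d$ depend only on $Y$ and $C$. This follows by induction. A transmission replaces $\mathbf U$ by $\mathbf U\oplus1$. A vacuum mode adds a zero row, passive optics multiplies $\mathbf U$ on the left by a unitary, and a displacement changes only $\mathbf d$. A detection deletes the rows of the measured modes and leaves the other modes undisturbed, because the state is a product.

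Consequently $\mathbf U$ is always a contraction, and its rows have norm at most 1. The quantity $\Tr\mathbf U^\dagger\mathbf U$ grows by 1 in each transmission, drops by the squared norm of the deleted rows in each detection, and is otherwise constant. Let $\mu_j$ be $\tau$ times the drop in the $j$th detection. Along every history,
\begin{equation}
\sum_j\mu_j\le n\tau,\qquad\mu_j\le m\tau.
\end{equation}
For each value of $(Y,C)$, Proposition~\ref{prop:general} applies to the $j$th detection with $\mu=\mu_j$. Averaging over histories and summing over $j$ gives $J\le n\tau/2$ for linear-optical receivers and $J\le(n\tau/2)[1+12(m\tau)^{1/5}]$ for block receivers.

\subsection{Gaussian and independent modulation}

In these families there is a single detection, which precedes the discussion, so $J\le I(\alpha:Y|E)$. For Gaussian modulation, Proposition~\ref{prop:gauss} with $s=1-T$ gives the first inequality in Eq.~(\ref{eq:gau}). The second follows from $\ln(1+x)>x-x^2/2$ for $x>0$.

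For independent modulation we argue as in the proof that accessible information is additive \citep{Holevo1973}. Let $\alpha_{(j)}$ be the $j$th block, containing $m_j\le m$ pulses, and let $E_j$ be Eve's share of it. The pairs $(\alpha_{(j)},E_j)$ are mutually independent. Conditioning on the later blocks therefore leaves $H(\alpha_{(j)}|\alpha_{(<j)}E)$ unchanged, while it cannot increase $H(\alpha_{(j)}|\alpha_{(<j)}EY)$. Hence
\begin{equation}
I(\alpha:Y|E)=\sum_jI(\alpha_{(j)}:Y|\alpha_{(<j)}E)\le\sum_jI(\alpha_{(j)}:Y|\alpha_{(\ne j)}E_j).
\end{equation}
Once the other blocks are fixed, their pulses are ancillas in a known state, and the collective measurement reduces to a measurement on block $j$. Proposition~\ref{prop:general} with $\mu=m_j\tau$, together with $\sum_jm_j=n$, completes the proof of Eq.~(\ref{eq:blk}).

\subsection{Channels with excess noise}

Let $0<\nu<2$, and consider the following attack on each pulse. Eve taps a fraction $\nu/2$ and heterodynes it, obtaining $Z=\alpha+\xi$ with $\E|\xi|^2=2/\nu$. She passes the rest through a beam splitter of transmittance $T'=T(1-\nu/2)$, stores the reflected light, and displaces the transmitted light by $\sqrt T\nu Z/2$. Bob receives the coherent state of amplitude
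\begin{equation}
\sqrt T\,(1-\nu/2)\,\alpha+\sqrt T\,\nu Z/2=\sqrt T\alpha+\sqrt T\,\nu\,\xi/2.
\end{equation}
Averaged over $\xi$, its quadrature variance is $1+T\nu$ SNUs. A channel is determined by its action on coherent states, so the attack realizes the thermal-loss channel. An eavesdropper who holds the full environment can therefore simulate it.

We add the values $Z$ to the conditioning variables in $J$. They are generated from Alice's amplitudes with independent noise, so they do not increase $J$. Given $Z$, the states of Bob and Eve are those of a pure-loss channel of transmittance $T'$ with input amplitudes $\sqrt{1-\nu/2}\,\alpha$, up to a fixed displacement of Bob's modes. Independent blocks remain independent. Gaussian input amplitudes remain Gaussian, with variance $(1-\nu/2)N/(1+\nu N/2)$ and a known mean that can be displaced away. The preceding arguments thus apply for every value of $Z$, and averaging over $Z$ completes the proof of Theorem~\ref{thm:main}.

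\section{Summary and outlook}

We have shown that the factor of 2 between coherent-state QKD and the repeaterless capacity cannot be recovered within any of the four families considered. For linear-optical receivers, and for Gaussian modulation with any receiver, the bounds are already close to the achievable rates at moderate loss, as shown in Table~\ref{tab:rates}. At 20~dB, the ideal no-switching protocol is within $0.4\%$ of the optimum, whereas the previous bounds left room for doubling its rate. At the same loss, $0.05$~dB of ideal squeezing exceeds what any protocol in these two families can achieve.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Modulation} & \textbf{Loss} & \textbf{No-switching} & \textbf{This work} & \textbf{Previous bound}\\
\hline\hline
unlimited & 10 dB & 0.0773 & 0.0801 & 0.152\\
unlimited & 20 dB & 0.00726 & 0.00729 & 0.0145\\
\hline
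Gaussian, $N=2$ & 10 dB & 0.0576 & 0.0591 & 0.122\\
Gaussian, $N=2$ & 20 dB & 0.00548 & 0.00550 & 0.0117\\
\hline
\end{tabular}
\caption{Values of the closed-form rates and bounds for the pure-loss channel, in bits per mode. The upper rows compare Eqs.~(\ref{eq:het}) and (\ref{eq:lin}) with the PLOB bound. The lower rows compare Eqs.~(\ref{eq:hetN}) and (\ref{eq:gau}) with the energy-constrained capacity $G(N)-G(N_E)$.}
\label{tab:rates}
\end{table}

One case remains open. Our proofs do not cover protocols that combine a joint measurement on the order of $1/T$ or more pulses, beyond linear optics, with either correlated modulation or announcements made by Alice before the measurement is complete. Any coherent-state protocol that improves on $T/2$ to leading order must have both features. It would also be useful to know whether the correction term in Eq.~(\ref{eq:blk}) can be removed for $m=1$, and to find the exact high-loss rate in the presence of excess noise.

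\end{document}
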